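\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cn}{cn}

\title{Competition Numbers and Quasi-Line Graphs\\ without the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is a quasi-line graph if each of its neighborhoods is a union of two
cliques. Opsut conjectured that adding two isolated vertices to such a graph
always produces the competition graph of an acyclic directed graph. McKay,
Schweitzer and Schweitzer derived this conjecture from the structure theorem
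of Chudnovsky and Seymour. We give a short proof that starts from the
definition and needs no structure theorem. Its only tool is that the
complement of a neighborhood is bipartite. We also include a condensed proof
of their second bound, by which the competition number of a graph exceeds the
dimension of its hole space by at most one.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let~$D$ be an acyclic directed graph. Joining two vertices of~$D$ whenever
they share an out-neighbor gives an undirected graph, the \emph{competition
graph} of~$D$. The notion goes back to Cohen's work on food webs~\cite{Cohen}.
Following Roberts~\cite{Roberts}, the \emph{competition number}~$\cn(G)$ of a
graph~$G$ is the smallest~$k$ for which~$G$, together with~$k$ new isolated
vertices, arises in this way.

In a \emph{quasi-line graph} the neighbors of each vertex can be covered by
two cliques. Opsut~\cite{Opsut} proved that~$\cn(G)\leq 2$ for line graphs and
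conjectured the same for quasi-line graphs. Almost thirty years later this was
confirmed.

\begin{theorem}[McKay, Schweitzer, Schweitzer~\cite{MSS}]\label{thm:opsut}
Every quasi-line graph~$G$ satisfies~$\cn(G)\leq 2$.
\end{theorem}

The proof in~\cite{MSS} rests on Chudnovsky and Seymour's structure theorem
for quasi-line graphs~\cite{CSsurvey,CS7}, which comes out of their long
series of papers on claw-free graphs. The structure theorem is first
translated into a representation by subtrees of an auxiliary graph. This
representation is then normalized, and the required cliques are read off from
it. We are not aware of any earlier proof that avoids the structure theorem.

\paragraph{Our results.}
We give a direct and self-contained proof of Theorem~\ref{thm:opsut}. It is
based on the following notion, in which~$N[x]$ is the closed neighborhood
of~$x$.

\begin{definition}
Two vertices~$x_1,x_2$ form a \emph{parallel pair} if neither of~$N[x_1]$
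and~$N[x_2]$ contains the other, and~$N[x_1]\cup N[x_2]$ can be partitioned
into two cliques with~$x_1$ and~$x_2$ in the same part.
\end{definition}

For example, the ends of an edge form a parallel pair in a cycle of
length~$4$, but not in any longer cycle. In place of the structure theorem and
the subtree representation we use the next statement, which is proven in
Section~\ref{sec:sides}.

\begin{theorem}\label{thm:sides}
Let~$G$ be a quasi-line graph that has no simplicial vertex and no parallel
pair.
\begin{enumerate}
\item For each vertex~$v$ there is exactly one unordered pair of maximal
cliques with union~$N[v]$. We call these two cliques the \emph{sides} of~$v$.
\item Every side of a vertex is also a side of some other vertex.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:opsut} we show that a parallel pair always permits an
induction step, and we deduce Theorem~\ref{thm:opsut}. The short
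Section~\ref{sec:holes}, which is not needed for Theorem~\ref{thm:opsut},
treats the other bound on competition numbers proven in~\cite{MSS}. There we
only condense known arguments.

\paragraph{Related work.}
Special cases of Theorem~\ref{thm:opsut} are due to Kim and
Roberts~\cite{KR}, Wang~\cite{Wang}, and Park and Sano~\cite{PS}. Chen,
Jacobson, K\'ezdy, Lehel, Scheinerman and Wang~\cite{Chen} showed, before the
structure theorem was available, that~$n$ cliques suffice to cover the edges of
a quasi-line graph on~$n$ vertices. Theorem~\ref{thm:opsut} is stronger, since
it also requires the cliques to be suitably ordered. Using the structure
theory, Javadi and Hajebi~\cite{JH} extended the covering bound to connected
claw-free graphs with three pairwise non-adjacent vertices. For the contents
of~\cite{Chen,KR,Wang} we rely on the accounts in~\cite{JH,MSS}.

Several ideas in Section~\ref{sec:opsut} are taken from~\cite[Section~3]{MSS}:
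induction by incremental coverings, the use of a cycle of shared cliques, and
the shape of the clique sequence in Lemma~\ref{lem:parallel}, which is used
there for the fuzzy pairs of a representation. Our contribution is to obtain
all these cliques from the definition of a quasi-line graph
(Lemmas~\ref{lem:unique},~\ref{lem:next} and~\ref{lem:parallel}). Parallel
pairs are a local substitute for non-linear homogeneous pairs of cliques, whose
exclusion is the customary first step in applications of the structure
theorem~\cite{CK}. No result from these papers is assumed below.

\paragraph{Notation.}
Unless stated otherwise, graphs are finite, simple and non-empty. We
write~$N(v)$ for the set of neighbors of~$v$ and~$N[v]:=N(v)\cup\{v\}$. A
\emph{clique} is a possibly empty set of pairwise adjacent vertices, and it
\emph{covers} the edges with both ends in it. A vertex~$v$ is
\emph{simplicial} if~$N[v]$ is a clique. Vertices called non-adjacent are
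understood to be distinct.

An \emph{antiwalk} is a walk in the complement graph, so consecutive vertices
are non-adjacent and repetitions are allowed. Its \emph{length} is its number
of steps. The \emph{anticomponents} of a set~$S$ of vertices are the vertex
sets of the components of the subgraph that~$S$ induces in the complement. By
a \emph{coloring} of~$S$ we always mean a partition of~$S$ into a red clique
and a blue clique. A graph is thus a quasi-line graph if and only if every
set~$N[v]$ has a coloring. Colors alternate along an antiwalk, so in a
quasi-line graph
\begin{equation}\label{eq:odd}
\text{no set~$N[v]$ contains a closed antiwalk of odd length.}\tag{$*$}
\end{equation}

\section{Neighborhoods in quasi-line graphs}\label{sec:sides}

This section proves Theorem~\ref{thm:sides}. We fix a quasi-line graph~$G$ and
a vertex~$v$. For~$w\in N(v)$ let
\[O(w):=N[w]\setminus N[v]\]
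be the set of \emph{outer neighbors} of~$w$. This set is a clique, because in a
coloring of~$N[w]$ none of its vertices has the color of~$v$.

\begin{lemma}\label{lem:five}
Let~$w\in N(v)$, and let~$a,b\in N(v)\cap N(w)$ be non-adjacent.
Then~$O(w)\subseteq O(a)$ or~$O(w)\subseteq O(b)$.
\end{lemma}

\begin{proof}
If~$z\in O(w)\setminus O(a)$ and~$z'\in O(w)\setminus O(b)$,
then~$v,z,a,b,z',v$ is a closed antiwalk of length~$5$ in~$N[w]$, contrary
to~\eqref{eq:odd}.
\end{proof}

The next two lemmas correspond to the two parts of Theorem~\ref{thm:sides}.
Both are proven by choosing a vertex with as many outer neighbors as possible.

\begin{lemma}\label{lem:unique}
If~$G$ has no parallel pair, then at most one anticomponent of~$N(v)$ has more
than one vertex.
\end{lemma}

\begin{proof}
Let~$K_1,\ldots,K_r$ be the anticomponents, and suppose
that~$|K_1|,|K_2|\geq 2$. Choose~$w\in K_1\cup K_2$ such that~$Z:=O(w)$ is as
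large as possible, say~$w\in K_1$. Lemma~\ref{lem:five}, applied to two
non-adjacent vertices of~$K_2$, gives a vertex~$w'\in K_2$
with~$Z\subseteq O(w')$.

The set~$K_i\cup Z\cup\{v\}$ lies in~$N[w']$ if~$i=1$ and in~$N[w]$ otherwise.
It therefore has a coloring in which~$v$ is red, and hence~$Z$ is blue.
Vertices in different anticomponents are adjacent, so these~$r$ colorings
combine to a coloring of~$N[v]\cup Z$.

For~$i\in\{1,2\}$ take non-adjacent vertices~$a_i,b_i\in K_i$, where~$b_i$ is
the blue one. Then~$Z\subseteq O(b_i)$, and equality holds by the choice
of~$w$. Thus~$N[b_1]\cup N[b_2]$ lies in the colored set~$N[v]\cup Z$.
Since~$a_1\in N[b_2]\setminus N[b_1]$ and~$a_2\in N[b_1]\setminus N[b_2]$, the
vertices~$b_1,b_2$ form a parallel pair.
\end{proof}

\begin{lemma}\label{lem:next}
Suppose that~$G$ has no parallel pair and that~$N[v]=A\cup B$ for distinct
maximal cliques~$A$ and~$B$. Then there is a vertex~$w\in B\setminus A$ for
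which~$N(w)\setminus B$ is a clique.
\end{lemma}

\begin{proof}
By maximality,~$v\in A\cap B$ and~$B\setminus A\neq\emptyset$. Let~$Z$ be a
largest set of the form~$O(w)$ with~$w\in B\setminus A$, and put
\[X:=\{x\in A\setminus B\mid Z\nsubseteq O(x)\}.\]
Among the vertices~$w\in B\setminus A$ with~$O(w)=Z$ choose one with the fewest
neighbors in~$X$. If it has none,
then~$N(w)\setminus B=Z\cup\bigl(N(w)\cap(A\setminus B)\bigr)$ is a clique and
we are done.

Suppose then that~$w$ has a neighbor~$x\in X$. As~$B$ is a maximal clique,~$x$
has a non-neighbor~$w'\in B$, and~$w'\notin A$. Lemma~\ref{lem:five}, applied
to~$x$ and~$w'$, shows that~$Z\subseteq O(w')$, and so~$O(w')=Z$. By the choice
of~$w$, some~$x'\in X$ is adjacent to~$w'$ but not to~$w$. Hence neither
of~$N[w]$ and~$N[w']$ contains the other. We obtain a contradiction by
coloring~$N[w]\cup N[w']$ so that~$w$ and~$w'$ are both blue.

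Let~$J$ be the anticomponent of~$N[w]\cap N[w']$ that contains~$v$.
Since~$J\subseteq N[w]$, we can color~$J$ so that~$v$ is red.
Since~$Z\subseteq J$, the remaining vertices of~$N[w]\cup N[w']$ lie
in~$A\cup B$. We make them blue if they are in~$B$, and red otherwise. The
vertices~$w$ and~$w'$ have no non-neighbors in~$N[w]\cap N[w']$, so they lie
outside~$J$ and are blue.

If this is not a coloring, then there are non-adjacent vertices~$u\in J$
and~$d\notin J$ of the same color. By the definition of~$J$, the vertex~$d$ is
not in~$N[w]\cap N[w']$. In particular~$d\notin B$, so~$d$ and~$u$ are red,
and~$J$ contains an antiwalk~$v,\ldots,u$ of even length.
If~$d\in N[w]\setminus N[w']$, take a non-neighbor~$z\in Z$ of~$x$. Then
\[v,\ldots,u,\;d,\;w',\;x,\;z,\;v\]
is a closed antiwalk of odd length in~$N[w]$, contrary to~\eqref{eq:odd}.
If~$d\in N[w']\setminus N[w]$, the same argument applies with~$w$ and~$w'$
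exchanged and with~$x'$ in place of~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sides}]
Since~$v$ is not simplicial, Lemma~\ref{lem:unique} shows that exactly one
anticomponent~$K$ of~$N(v)$ has more than one vertex. In the complement,~$K$
induces a connected bipartite graph, so its two color classes~$K'$ and~$K''$
are the only two cliques with union~$K$. Each vertex of~$U:=N[v]\setminus K$ is
adjacent to all other vertices of~$N[v]$. Hence~$U\cup K'$ and~$U\cup K''$ form
the only pair of maximal cliques with union~$N[v]$.

For the second part, let~$B$ be either side of~$v$ and let~$A$ be the other.
The vertex~$w$ given by Lemma~\ref{lem:next} is different from~$v$. Extend the
clique~$\{w\}\cup(N(w)\setminus B)$ to a maximal clique~$B'$.
Then~$N[w]=B\cup B'$, so~$B$ is a side of~$w$.
\end{proof}

\section{Competition numbers of quasi-line graphs}\label{sec:opsut}

We now prove Theorem~\ref{thm:opsut}. The passage from cliques to directed
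graphs is the standard one, see Lundgren and Maybee~\cite{LM}.

\begin{lemma}\label{lem:digraph}
Let~$k\geq 1$, let~$v_1,\ldots,v_n$ be the vertices of a graph~$G$, and
let~$C_1,\ldots,C_m$ be cliques. If, for each~$i$, every edge at~$v_i$ is
covered by some~$C_j$ with~$j<i+k$, then~$\cn(G)\leq k$.
\end{lemma}

\begin{proof}
We may assume that~$m<n+k$. Let~$p_1,\ldots,p_k$ be new vertices and
put~$p_{i+k}:=v_i$. Draw an arc from~$v_i$ to~$p_j$ whenever~$v_i\in C_j$
and~$j<i+k$. All arcs point backwards in the list~$p_1,\ldots,p_{n+k}$, so the
directed graph is acyclic. Two vertices with a common out-neighbor~$p_j$ lie
in~$C_j$ and are adjacent in~$G$. Conversely, an edge~$v_iv_\ell$ with~$i<\ell$
is covered by some~$C_j$ with~$j<i+k$, and then~$p_j$ is an out-neighbor of
both its ends.
\end{proof}

Adapting the terminology of~\cite{MSS}, an \emph{incremental covering} of
length~$t\geq 1$ consists of distinct vertices~$v_1,\ldots,v_t$ and
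cliques~$C_1,\ldots,C_t$ such that, for each~$i$, every edge of the graph
at~$v_i$ is covered by some~$C_j$ with~$j\leq\min\{i+1,t\}$.

\begin{lemma}\label{lem:parallel}
A quasi-line graph with a parallel pair has an incremental covering.
\end{lemma}

\begin{proof}
Let~$x_1,x_2$ be a parallel pair, and partition~$N[x_1]\cup N[x_2]$ into
cliques~$L$ and~$C$ with~$x_1,x_2\in L$. Choose~$y_1\in N[x_1]\setminus N[x_2]$
and~$y_2\in N[x_2]\setminus N[x_1]$. Both lie in~$C$. Let~$Z$ be the set of
vertices outside~$L\cup C$ that have a neighbor in~$C$.

Every~$z\in Z$ is adjacent to both~$y_1$ and~$y_2$. Indeed, let~$c\in C$ be a
neighbor of~$z$. By symmetry we may assume that~$c$ is adjacent to~$x_1$.
By~\eqref{eq:odd}, the vertices~$x_1,y_2,z\in N[c]$ are not pairwise
non-adjacent, so~$z$ is adjacent to~$y_2$. The same reasoning
for~$x_2,y_1,z\in N[y_2]$ shows that~$z$ is adjacent to~$y_1$.

Call an antiwalk~$z,u_1,\ldots,u_m$ \emph{admissible} if it lies in~$N[y_1]$
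and~$z\in Z$,~$u_1\in C$ and~$u_2,\ldots,u_m\in L\cup C$. As~$L$ and~$C$ are
cliques,~$u_i$ lies in~$C$ for odd~$i$ and in~$L$ for even~$i$. Let~$F$ be the
set of vertices of~$L\cup C$ that occur on admissible antiwalks, and put
\[Y:=C\setminus F,\qquad R:=Z\cup(L\cap F)\cup Y.\]

\emph{Claim 1. The set~$R$ is a clique,~$y_1,y_2\in Y$, and~$x_1,x_2\notin R$.}

Color~$N[y_1]$ so that~$x_1$ is red. Then~$Z\cup\{y_2\}$ is blue, and
hence~$C\cap F$ is red and~$L\cap F$ is blue. In particular~$y_2,x_1\notin F$.
Also~$x_2\notin F$ because~$x_2\notin N[y_1]$, and~$y_1\notin F$ because~$y_1$
has no non-neighbor in~$N[y_1]$. The blue set~$Z\cup(L\cap F)$ is a clique.
Since~$C\subseteq N[y_1]$, any vertex of~$C$ with a non-neighbor in this set
belongs to~$F$. So~$R$ is a clique, and the claim follows.

\smallskip
\emph{Claim 2. For every~$y\in Y$ the set~$Q_y:=\{y\}\cup(N(y)\setminus R)$ is
a clique.}

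We have~$N(y)\setminus R\subseteq(L\setminus F)\cup(C\cap F)$. It is therefore
enough to show that a vertex~$p\in L\setminus F$ with a
non-neighbor~$c\in C\cap F$ has no neighbor in~$Y$. Take an admissible
antiwalk~$z,\ldots,c$. It has odd length and lies in~$R\cup C$, and
$R\cup C\subseteq N[y]$ for every~$y\in Y$. Since~$p\notin F$, appending~$p$
does not give an admissible antiwalk, so~$p$ is not adjacent to~$y_1$. Thus
\[z,\ldots,c,\;p,\;y_1,\;x_2,\;z\]
is a closed antiwalk of odd length. By~\eqref{eq:odd}, no vertex of~$Y$ is
adjacent to both~$p$ and~$x_2$. In particular~$p$ is not adjacent to~$y_2$, and
so
\[z,\ldots,c,\;p,\;y_2,\;x_1,\;z\]
is a closed antiwalk of odd length as well. Hence no vertex of~$Y$ is adjacent
to both~$p$ and~$x_1$. Every vertex of~$Y$ is adjacent to~$x_1$ or~$x_2$, which
proves the claim.

\smallskip
Write~$Y=\{y_1,y_2,\ldots,y_s\}$ and consider the sequences
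\[y_1,\ldots,y_s,\,x_1,\,x_2\qquad\text{and}\qquad
R,\,Q_{y_1},\ldots,Q_{y_s},\,L.\]
The edges at~$y_j$ are covered by~$R$ and~$Q_{y_j}$. For the edges at~$x_1$
and~$x_2$ all~$s+2$ cliques may be used. An edge~$x_iu$ is covered by~$L$
if~$u\in L$, by~$Q_u$ if~$u\in Y$, and by~$Q_{y_i}$ if~$u\in C\cap F$. So the
two sequences form an incremental covering.
\end{proof}

\begin{lemma}\label{lem:covering}
Every quasi-line graph has an incremental covering.
\end{lemma}

\begin{proof}
A simplicial vertex~$v$ and the clique~$N[v]$ form an incremental covering of
length~$1$. By this and Lemma~\ref{lem:parallel}, we may assume that
Theorem~\ref{thm:sides} applies. Form a multigraph whose nodes are the cliques
that occur as sides, and in which each vertex~$v$ is an edge joining the two
sides of~$v$. It has no loops and minimum degree at least~$2$. So it contains a
cycle~$C_1,v_1,C_2,\ldots,C_t,v_t,C_1$, where~$t=2$ is allowed.
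Then~$N[v_i]=C_i\cup C_{i+1}$ for~$i<t$ and~$N[v_t]=C_t\cup C_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opsut}]
Take an incremental covering~$v_1,\ldots,v_t$,~$C_1,\ldots,C_t$ of~$G$ of
greatest length. If~$G$ has further vertices, they induce a quasi-line graph,
which has an incremental covering by Lemma~\ref{lem:covering}. All edges
at~$v_1,\ldots,v_t$ are covered by~$C_1,\ldots,C_t$, so appending the second
covering to the first gives a longer incremental covering of~$G$. This is
impossible. Hence~$v_1,\ldots,v_t$ are all the vertices of~$G$, and
Lemma~\ref{lem:digraph} applies with~$k=2$.
\end{proof}

The covering just found has as many cliques as~$G$ has vertices.

\begin{corollary}[Chen et al.~\cite{Chen}]
The edges of a quasi-line graph with~$n$ vertices can be covered by at most~$n$
cliques.
\end{corollary}

\section{Competition numbers and the hole space}\label{sec:holes}

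A \emph{hole} is a chordless cycle with four or more vertices. Let~$h(G)$ be
the dimension of the \emph{hole space} of~$G$, the vector space
over~$\mathbb{F}_2$ spanned by the edge sets of the holes. Kim~\cite{Kim}
conjectured that~$\cn(G)$ exceeds the number of holes by at most one, and Kim,
Lee, Park and Sano~\cite{KLPS} proposed the stronger bound~$h(G)+1$. We follow
the proof in~\cite{MSS}, with Lemma~\ref{lem:digraph} replacing its recursive
construction of a directed graph.

A vertex~$v$ is \emph{avoidable} (good, in~\cite{MSS}) if any two non-adjacent
neighbors of~$v$ lie on a hole through~$v$. The existence of such vertices goes
back to Ohtsuki, Cheung and Fujisawa~\cite{OCF}, see also~\cite{Beisegel}. The
proof by growing a connected set is known as well, compare~\cite{Bonamy}.

\begin{lemma}\label{lem:avoidable}
In every graph~$G$ some vertex is avoidable.
\end{lemma}

\begin{proof}
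We use induction and may assume that~$G$ is not complete. Choose a maximal
non-empty connected set~$S$ of vertices for which the set~$X$ of vertices
outside~$S$ with no neighbor in~$S$ is non-empty. Let~$T$ consist of the
vertices outside~$S\cup X$. By the maximality of~$S$, each vertex of~$T$ is
adjacent to all of~$X$. Let~$v$ be avoidable in the subgraph induced by~$X$.
Two non-adjacent neighbors of~$v$ in~$G$ are either both in~$X$ or both in~$T$.
In the first case the required hole exists within~$X$. In the second, a
shortest path between them with interior in~$S$ forms a hole with~$v$.
\end{proof}

\begin{theorem}[McKay, Schweitzer, Schweitzer~\cite{MSS}]
Every graph~$G$ satisfies~$\cn(G)\leq h(G)+1$.
\end{theorem}

\begin{proof}
Order the vertices so that~$v_i$ is avoidable in the subgraph~$G_i$ induced
by~$v_i,\ldots,v_n$. We build a list of cliques in~$n$ steps. In step~$i$ we
append a maximal clique~$Q_i$ of~$G_i$ containing~$v_i$, followed by the
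cliques~$\{v_i,z\}$ for all neighbors~$z\notin Q_i$ of~$v_i$ in~$G_i$.

Each such~$z$ has a non-neighbor~$u\in Q_i$, and we select a hole of~$G_i$
through~$z,v_i,u$. The edge~$v_iz$ lies on no other hole selected in step~$i$
or later. The selected holes are therefore linearly independent, and there are
at most~$h(G)$ of them. So after step~$i$ the list has at most~$i+h(G)$
members, and these cover all edges of~$G$ at~$v_i$. Now
Lemma~\ref{lem:digraph} applies with~$k=h(G)+1$.
\end{proof}

\end{document}
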